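\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{remark}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\mk}{\mathrm k}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\sV}{{\mathsf V}}
\newcommand{\sQ}{{\mathsf Q}}
\newcommand{\bR}{{\mathbf R}}
\newcommand{\mD}{{\mathfrak D}}
\newcommand{\PP}{{\mathbb P}}
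\newcommand{\hhat}{\widehat}
\newcommand{\xto}{\xrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\PsPerf}{PsPerf}
\DeclareMathOperator{\Calk}{Calk}
\DeclareMathOperator{\Kar}{Kar}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\FL}{FL}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\holim}{holim}

\title[Neighborhood of infinity without smooth compactifications]{Categorical formal punctured neighborhood of infinity without smooth compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Efimov attached to a smooth DG category $\cB$ the category $\Perf_{top}(\hhat{\cB}_\infty)$ of perfect complexes on its formal punctured neighborhood of infinity. He computed it when $\cB$ is a quotient of a smooth and proper DG category $\cA$. We extend this theorem in two directions. In the first, $\cA$ is locally proper, and neither $\cA$ nor $\cB$ has to be smooth. In the second, $\cA$ is smooth but not proper. Examples show that neither extension holds unconditionally.

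It follows that for any separated scheme $X$ of finite type over any field, the category of perfect complexes on the formal punctured neighborhood of the boundary of any compactification can be recovered from $\Perf(X)$. We also prove Efimov's conjecture that $\Perf_{top}=\Perf_{alg}$ for the derived category of coherent sheaves on a proper scheme over a perfect field. In fact, this equality holds for every smooth DG algebra whose cohomology is degreewise finite-dimensional and bounded on one side.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\mk$ be a field. In \cite{Ef1} Efimov associates with a smooth DG category $\cB$ a triangulated DG category $\Perf_{top}(\hhat{\cB}_\infty)$. Its objects are certain \emph{almost modules}, that is, quasi-functors from $\cB^{op}$ to the Calkin category $\Calk_{\mk}=\Mod_{\mk}/\Perf(\mk)$. The representable modules generate a thick subcategory $\Perf_{alg}(\hhat{\cB}_\infty)$ of \emph{algebraizable} objects, which is in general smaller.

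The main theorem of that paper \cite[Theorem 4.2]{Ef1} concerns a short exact sequence of DG categories
\begin{equation}\label{eq:ses}
\cS\xto{\iota}\cA\xto{q}\cB
\end{equation}
in which $\cA$ is smooth and proper. It gives a quasi-equivalence
\begin{equation}\label{eq:efimov}
\Perf_{top}(\hhat{\cB}_\infty)\simeq\big(\PsPerf(\cS)/\Perf(\cS)\big)^{\Kar}.
\end{equation}
Its geometric consequence \cite[Theorem 4.5]{Ef1} applies to smooth varieties which admit a smooth compactification. In this paper we remove, in turn, the smoothness and the properness of $\cA$.

Formula \eqref{eq:efimov} has to be modified if $\cA$ is not smooth, as the case $\cS=\cA$ shows. Call an $\cA$-module $T$ \emph{torsion} if $q^*T=0$, and write $\cH_{\cS}(L)$ for the torsion part of a module $L$. Say that a module has \emph{finite level} if it lies in the thick subcategory generated by the modules $x\otimes W$, where $x$ is representable and $W$ is an arbitrary complex of vector spaces. We put
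\[
\Perf(\hhat{\cA}_{\cS}):=\{T\in\Mod_{\cA}\mid T\text{ is torsion, has finite level, and }T|_{\cS}\in\PsPerf(\cS)\}.
\]
We also extend the definition of $\Perf_{top}(\hhat{\cB}_\infty)$ to all small DG categories (Definition \ref{def:perf_top}).

\begin{theo}\label{th:intro_proper}
Suppose that in \eqref{eq:ses} the category $\cA$ is locally proper.

1) There is a natural fully faithful functor
\[
\Psi:\big(\Perf(\hhat{\cA}_{\cS})/\Perf(\cS)\big)^{\Kar}\to\Perf_{top}(\hhat{\cB}_\infty).
\]

2) If $\cH_{\cS}(x)$ has finite level for all $x\in\cA$, then $\Psi$ is a quasi-equivalence.
\end{theo}

Over a smooth category every module has finite level, so this theorem contains \eqref{eq:efimov}. The assumption in 2) says precisely that the restriction functor $\cH_{\cS}:\Perf(\cA)\to\Perf(\hhat{\cA}_{\cS})$ is defined. Without it the conclusion can fail even for $\cB=\Perf(\mk[t])$, see Example \ref{ex:not_finite_level}. For schemes the assumption always holds, and we obtain the following result.

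\begin{theo}\label{th:intro_schemes}
Let $X$ be a separated scheme of finite type over an arbitrary field. Let $X\subset Y$ be any open embedding into a proper scheme, with complement $Z$. Then
\[
\Perf_{top}(\hhat{\Perf(X)}_\infty)\simeq\Perf(\hhat{Y}_Z-Z):=\big(\Perf(\hhat{Y}_Z)/\Perf_Z(Y)\big)^{\Kar}.
\]
\end{theo}

Such a $Y$ exists by Nagata's theorem. So the comparison with geometry needs neither resolution of singularities nor smoothness of $X$.

To deal with a non-proper $\cA$, one first has to understand the neighborhood of infinity of $\cA$ itself. This is the technical core of the paper.

\begin{theo}\label{th:intro_alg}
Let $A$ be a smooth DG algebra with $\dim H^n(A)<\infty$ for all $n$. Suppose that $H^n(A)=0$ for $n\ll0$, or that $H^n(A)=0$ for $n\gg0$. Then
\[
\Perf_{top}(\hhat{A}_\infty)=\Perf_{alg}(\hhat{A}_\infty).
\]
\end{theo}

Applied to the category $\mD^b_{coh}(X)$ of a proper scheme over a perfect field, this proves \cite[Conjecture 10.4]{Ef1}. Finite-dimensionality cannot be omitted, by the example of $\mk[x,y]$ in \cite[Theorem 9.6]{Ef1}. We do not know whether boundedness can be omitted.

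From Theorem \ref{th:intro_alg} we deduce an analogue of \eqref{eq:efimov} for a class of smooth non-proper $\cA$ (Theorem \ref{th:smooth}). In the case of coherent sheaves it gives the following.

\begin{theo}\label{th:intro_coh}
Let $X,Y,Z$ be as in Theorem \ref{th:intro_schemes}, and assume that $\mk$ is perfect. There is a short exact sequence of DG categories
\[
\Perf(\hhat{Y}_Z-Z)\to\Perf_{top}(\hhat{\mD^b_{coh}(X)}_\infty)\to\mD_{sg}(X)^{op},
\]
where $\mD_{sg}(X)=\mD^b_{coh}(X)/\Perf(X)$.
\end{theo}

We now describe the closest earlier work. The algebraizable part of the neighborhood of infinity is expressed as a quotient by pseudo-perfect modules, under Koszul duality assumptions, in \cite[Proposition 10.3]{Ef1} and \cite[Proposition 2.13]{GGV}. Gao and Gao \cite{GG} compare this quotient with the singularity category of the Koszul dual. Kuwagaki and Shende \cite{KS} compute its morphisms for localizations of smooth and proper categories along Serre-invariant subcategories. These results do not address non-algebraizable objects.

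Gao \cite{G} recovers all perfect complexes on certain punctured neighborhoods by a solid Cauchy completion. There the ambient scheme is smooth and proper over $\mathbb F_p$. In \cite{Ef2} Efimov computes the $K$-homology of a smooth scheme with a smooth compactification, and sketches the case where there is none.

Several of our tools are borrowed. The kernel argument of Section \ref{sec:proper} is modeled on the proof of \eqref{eq:efimov}. The use of ghost maps to prove perfectness is familiar from the theory of strong generators \cite{R,Ne2}. For open immersions, the assumption of Theorem \ref{th:intro_proper} 2) goes back to Neeman \cite[Theorem 6.2]{Ne2}, and so does the idea of bounding levels by perfect approximation. The estimates of Section \ref{sec:alg} are in the spirit of controlled algebra \cite{PW}.

Section \ref{sec:prelim} fixes the notation and defines $\Perf_{top}$ in general. Theorems \ref{th:intro_proper} and \ref{th:intro_schemes} are proved in Sections \ref{sec:proper} and \ref{sec:schemes}, and Theorem \ref{th:intro_alg} in Section \ref{sec:alg}. Section \ref{sec:smooth} treats smooth non-proper $\cA$. In Section \ref{sec:coh} we deduce Theorem \ref{th:intro_coh}.

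\section{Preliminaries on almost modules}\label{sec:prelim}

We follow the conventions of \cite[Section 2]{Ef1}. Modules are right modules, functors between DG categories may be quasi-functors, and functors on module categories are derived. Triangulated DG categories are Karoubi complete, and $(-)^{\Kar}$ denotes the Karoubi envelope. We identify objects with representable modules, and we enlarge the universe when necessary. In references to \cite{Ef1}, its introduction is counted as Section 1.

Exactness of \eqref{eq:ses} means that $\iota$ is fully faithful and $\cA/\cS\to\cB$ is a Morita equivalence. Then the extension of scalars $\iota^*$ identifies $\Mod_{\cS}$ with $\Ker(q^*)$, and the restriction $q_*$ identifies $\Mod_{\cB}$ with $\Ker(\iota_*)$. There are exact triangles
\begin{equation}\label{eq:torsion_triangle}
\cH_{\cS}(L)\to L\to q_*q^*L,\qquad \cH_{\cS}=\iota^*\iota_*.
\end{equation}
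The same holds after tensoring \eqref{eq:ses} with any DG category.

We will use four standard facts, see \cite{Th}, \cite[Section 2]{Ne1} and \cite{R}.

\begin{itemize}
\item[(T1)] Let $\cD\subset\cD'$ be triangulated categories such that every object of $\cD'$ is a summand of an object of $\cD$. Then $M\oplus M[1]\in\cD$ for all $M\in\cD'$.
\item[(T2)] The perfect torsion modules are the objects of $\Perf(\cS)$. Any morphism from a perfect $\cA$-module to a torsion module factors through one of them. If $q^*L$ is perfect, then there is a morphism $P\to L\oplus L[1]$ with $P$ perfect and with torsion cone.
\item[(T3)] Let $\cD_1,\cD_2\subset\cD$ be thick subcategories. If every morphism from an object of $\cD_2$ to an object of $\cD_1$ factors through $\cD_1\cap\cD_2$, then $\cD_1/(\cD_1\cap\cD_2)\to\cD/\cD_2$ is fully faithful.
\item[(T4)] Let $\cG$ be a class of objects closed under shifts. Call $f$ a \emph{$\cG$-ghost} if $\Hom(G,f)=0$ for all $G\in\cG$. If $M$ is a summand of an iterated extension of $n$ objects of $\cG$, then any composition of $n$ $\cG$-ghosts starting at $M$ is zero.
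\end{itemize}

Put $\sV=\Mod_{\mk}$ and $\sQ=\Calk_{\mk}$. Thus $\sQ(V,W)=\Hom_{\mk}(V,W)/V^*\otimes W$, and $\sQ$ is Karoubi complete. For a small DG category $\cC$ we put
\[
\cL(\cC)=\Perf(\cC\otimes\sV),\quad \cP(\cC)=\Perf(\cC\otimes\sQ),\quad \cF(\cC)=\bR\underline{\Hom}(\cC^{op},\sQ).
\]
We regard the category $\cF(\cC)$ of almost modules as a thick subcategory of $\Mod_{\cC\otimes\sQ}$. It consists of the $M$ such that each $\sQ$-module $M(x,-)$ is quasi-representable, and we denote the representing object by $M(x)$. Objects of a tensor product of DG categories are written as $x\boxtimes W$. Extension of scalars $\pi^*$ along $\sV\to\sQ$ gives
\begin{equation}\label{eq:P_as_quotient}
\cP(\cC)\simeq\big(\cL(\cC)/\Perf(\cC)\big)^{\Kar},
\end{equation}
where $\Perf(\cC)$ is embedded by $x\mapsto x\boxtimes\mk$.

The \emph{realization} functor $|\cdot|:\cL(\cC)\to\Mod_{\cC}$ sends $x\boxtimes W$ to $x\otimes W$. It is the identity on $\Perf(\cC)$, so it induces a functor
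\[
F_{\cC}:\cP(\cC)\to\big(\Mod_{\cC}/\Perf(\cC)\big)^{\Kar}.
\]
Both functors commute with extension of scalars in $\cC$.

\begin{defi}\label{def:perf_top}
For any small DG category $\cC$ we put
\[
\Perf_{top}(\hhat{\cC}_\infty):=\{M\in\cP(\cC)\cap\cF(\cC)\mid F_{\cC}(M)=0\}.
\]
\end{defi}

This category is Morita invariant. For smooth $\cC$ it is the category of \cite[Definition 4.3]{Ef1}, by Lemma \ref{lem:basic} 1) below.

Let $R:\Mod_{\cC}\simeq\bR\underline{\Hom}(\cC^{op},\sV)\hookrightarrow\Mod_{\cC\otimes\sV}$ be the inclusion, so that $R(L)(x,W)=\Hom_{\mk}(W,L(x))$. For $N\in\cL(\cC)$ we have $\Hom(N,RL)\simeq\Hom(|N|,L)$. This gives a natural exact triangle
\begin{equation}\label{eq:kappa}
N\to R|N|\to\kappa(N).
\end{equation}
We write $L^a:=\pi^*RL\in\cF(\cC)$ for the almost module underlying $L$. It is zero if and only if $L$ is pseudo-perfect. Finally, $\FL(\cC)\subset\Mod_{\cC}$ denotes the category of modules of finite level.

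\begin{lemma}\label{lem:basic}
1) If $\cC$ is smooth, then $\cF(\cC)\subset\cP(\cC)$. Moreover, $RL\in\cL(\cC)$ and $|RL|\cong L$ for every module $L$. In particular, $\FL(\cC)=\Mod_{\cC}$ and $F_{\cC}(L^a)\cong L$.

2) If $\cC$ is locally proper, then realization is a quasi-equivalence $\cL(\cC)\to\FL(\cC)$, and $\kappa=0$. Hence $L\mapsto L^a$ gives
\[
\big(\FL(\cC)/\Perf(\cC)\big)^{\Kar}\simeq\cP(\cC)\subset\cF(\cC).
\]
\end{lemma}

\begin{proof}
1) Tensoring with the perfect diagonal bimodule shows that $\bR\underline{\Hom}(\cC^{op},\cD)\subset\Perf(\cC\otimes\cD)$ for any $\cD$. So $R$ is a fully faithful right adjoint to realization, and the counit is an isomorphism.

2) The maps $\cC(x,y)\otimes\Hom_{\mk}(V,W)\to\Hom_{\mk}(V,\cC(x,y)\otimes W)$ are quasi-isomorphisms. This proves full faithfulness and the vanishing of $\kappa$ on the generators of $\cL(\cC)$. The last assertion follows from \eqref{eq:P_as_quotient}.
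\end{proof}

Consider an arbitrary sequence \eqref{eq:ses}, and put
\[
\cU:=\{M\in\cP(\cA)\cap\cF(\cA)\mid\iota_*M=0,\ F_{\cB}(q^*M)=0\}.
\]

\begin{lemma}\label{lem:U}
The functor $q^*:\cU\to\Perf_{top}(\hhat{\cB}_\infty)$ is fully faithful. Its essential image consists of the objects $M$ such that $q_*M\in\cP(\cA)$.
\end{lemma}

\begin{proof}
The functors $q^*$ and $q_*$ are inverse equivalences between $\Ker(\iota_*)\subset\Mod_{\cA\otimes\sQ}$ and $\Mod_{\cB\otimes\sQ}$. The first one preserves perfect modules. Since $q(\cA)$ generates $\Perf(\cB)$, we have $M\in\cF(\cB)$ if and only if $q_*M\in\cF(\cA)$. Both assertions follow.
\end{proof}

If $L$ is an $\cA$-module with $\iota_*L$ pseudo-perfect, then $\iota_*(L^a)=0$. So $L^a$ descends to an almost $\cB$-module, which we denote by $\Psi(L)$. Thus $q_*\Psi(L)\cong L^a$.

\section{Compactifications which are not smooth}\label{sec:proper}

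In this section $\cA$ is locally proper. The following lemma takes over the role played by the smoothness of $\cA$ in \cite{Ef1}.

\begin{lemma}\label{lem:ghost}
Let $\cD$ be a triangulated DG category and $M$ an $\cA\otimes\cD$-module. Suppose that

(i) for every $y\in\cA$ the $\cD$-module $M(y,-)$ is quasi-representable;

(ii) $M$ lies in the thick subcategory generated by the modules $(x\boxtimes d)\otimes W$, where $x\in\cA$, $d\in\cD$ and $W$ is a complex of vector spaces.

Then $M$ is perfect. In particular, a pseudo-perfect $\cA$-module of finite level is perfect.
\end{lemma}

\begin{proof}
We may assume that $\cA$ has finite direct sums. Then there are $x$ and $n$ such that $M$ is a summand of an iterated extension of $n$ objects of the class $\cG=\{(x\boxtimes d)\otimes W\}_{d,W}$.

We define modules $M_i$ satisfying (i), starting with $M_0=M$. Let $d_i$ represent $M_i(x,-)$, and let $M_{i+1}$ be the cone of the tautological morphism $x\boxtimes d_i\to M_i$. It satisfies (i) because $\cA(y,x)$ is perfect over $\mk$.

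Every morphism $x\boxtimes d\to M_i$ factors through $x\boxtimes d_i$. The objects of $\cG$ are direct sums of objects $x\boxtimes d$, so $M_i\to M_{i+1}$ is a $\cG$-ghost. By (T4), the morphism $M\to M_n$ is zero. Hence $M$ is a summand of its fiber, which is perfect. For the last assertion take $\cD=\Perf(\mk)$.
\end{proof}

We can now prove a more precise form of Theorem \ref{th:intro_proper}.

\begin{theo}\label{th:proper}
1) The functor $\Psi$ induces a fully faithful functor
\[
\big(\Perf(\hhat{\cA}_{\cS})/\Perf(\cS)\big)^{\Kar}\to\Perf_{top}(\hhat{\cB}_\infty).
\]

2) If $\cH_{\cS}(x)$ has finite level for all $x\in\cA$, then this functor is a quasi-equivalence. In this case $\cH_{\cS}$ takes $\Perf(\cA)$ to $\Perf(\hhat{\cA}_{\cS})$, and there is a natural isomorphism $\Psi(\cH_{\cS}(P))[1]\cong(q^*P)^a$ for $P\in\Perf(\cA)$.
\end{theo}

\begin{proof}
1) By Lemma \ref{lem:U}, it suffices to show that $T\mapsto T^a$ induces a quasi-equivalence
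\[
\big(\Perf(\hhat{\cA}_{\cS})/\Perf(\cS)\big)^{\Kar}\to\cU.
\]
It is fully faithful as a functor to $\cP(\cA)$, by (T2), (T3) and Lemma \ref{lem:basic} 2). For $L\in\FL(\cA)$ we have $F_{\cB}(q^*(L^a))\cong q^*L$. So $L^a\in\cU$ if and only if $\iota_*L$ is pseudo-perfect and $q^*L$ is perfect. In particular, our functor takes values in $\cU$.

Let $M\in\cU$. By (T1), we have $M\oplus M[1]\cong L^a$ for some $L\in\FL(\cA)$, and $q^*L$ is perfect. By (T2), there is a triangle $P\to L\oplus L[1]\to T$ with $P$ perfect and $T$ torsion. Then $T$ has finite level, and $T^a\cong L^a\oplus L^a[1]$ lies in $\cU$. So $T\in\Perf(\hhat{\cA}_{\cS})$, and $M$ is a summand of $T^a$.

2) Let $M\in\Perf_{top}(\hhat{\cB}_\infty)$. By Lemma \ref{lem:U}, we need to show that $q_*M$ is perfect. It satisfies condition (i) of Lemma \ref{lem:ghost} with $\cD=\sQ$.

Since $M$ is perfect, $q_*M$ lies in the thick subcategory generated by the external products
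\[
q_*(q(x)\boxtimes V)\cong(q_*q^*x)\boxtimes V,\qquad x\in\cA,\ V\in\sQ.
\]
By \eqref{eq:torsion_triangle} and our assumption, $q_*q^*x$ has finite level. The functor $-\boxtimes V:\Mod_{\cA}\to\Mod_{\cA\otimes\sQ}$ is exact and commutes with direct sums. So condition (ii) holds as well, and $q_*M$ is perfect.

Finally, let $P$ be perfect. Then $P$ is pseudo-perfect, so $\cH_{\cS}(P)\in\Perf(\hhat{\cA}_{\cS})$ and $P^a=0$. Now \eqref{eq:torsion_triangle} gives $\cH_{\cS}(P)^a[1]\cong q_*((q^*P)^a)$.
\end{proof}

\begin{example}\label{ex:not_finite_level}
Part 2) fails without its assumption. Let $\Lambda=\mk[\varepsilon]/\varepsilon^2$. Obtain a proper DG category $\cA$ from $\Perf(\PP^1)$ by adding an object $e$ with
\[
\cA(e,e)=\Lambda,\qquad\cA(G,e)=0,\qquad\cA(e,G)=\bR\Gamma(\PP^1,G),
\]
where $\varepsilon$ acts on $\bR\Gamma(\PP^1,G)$ by zero. Let $\cS$ consist of $e$ and the skyscraper $\cO_\infty$. Then $\cB$ is Morita equivalent to $\mk[t]$, so $\Perf_{top}(\hhat{\cB}_\infty)\neq0$. We claim that $\Perf(\hhat{\cA}_{\cS})=\Perf(\cS)$.

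Take $T\in\Perf(\hhat{\cA}_{\cS})$. Its restriction $T_1\in D(\PP^1)$ is supported at $\infty$, and the cone $T_2$ of $\bR\Gamma(T_1)\to T(e)$ has finite level over $\Lambda$. Write $\Ext^\bullet_\Lambda(\mk,\mk)=\mk[u]$. Then $\Ext^\bullet_\Lambda(T_2,\mk)$ is killed by a power of $u$, and $\Ext^\bullet_\Lambda(T(e),\mk)$ is finitely generated over $\mk[u]$. On the other hand, $\Ext^\bullet_\Lambda(\bR\Gamma(T_1),\mk)$ contains the free module $H^\bullet(\PP^1,T_1)^*\otimes\mk[u]$. Inverting $u$, we see that $H^\bullet(\PP^1,T_1)$ is finite-dimensional. So $T_1$ is perfect, and $T_2$ is perfect by Lemma \ref{lem:ghost}. Since $T$ is an extension of the modules induced from $T_1$ and $T_2$, it is perfect.
\end{example}

\section{Example: perfect complexes on an arbitrary scheme}\label{sec:schemes}

Let $Y$ be a noetherian separated scheme over $\mk$, and $Z\subset Y$ a closed subscheme with infinitesimal neighborhoods $Z_n$. By definition, $\Perf(\hhat{Y}_Z)=\holim_n\Perf(Z_n)$. Let $\cT_Z$ be the category of complexes $T\in D(Y)$, supported on $Z$, such that $G\otimes T$ is perfect for all $G\in\Perf_Z(Y)$. We need two results of Efimov.

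\begin{itemize}
\item Pullback is a quasi-equivalence $\cT_Z\simeq\Perf(\hhat{Y}_Z)$. For perfect $P$, it sends the local cohomology complex $\cH_Z(P)$ to the restriction of $P$ \cite[Theorem 3.3]{Ef1}.
\item If $Y$ is affine, then $\Perf(\hhat{Y}_Z)$ is generated as a thick subcategory by the structure sheaf \cite[Proposition A.4]{Ef1}.
\end{itemize}

Now let $Y$ be proper, and put $X=Y-Z$. By \cite{TT}, the categories $\cS=\Perf_Z(Y)$, $\cA=\Perf(Y)$ and $\cB=\Perf(X)$ form a short exact sequence. We have $\Mod_{\cA}\simeq D(Y)$, and the torsion modules are the complexes supported on $Z$.

\begin{prop}\label{prop:T_Z}
We have $\Perf(\hhat{\cA}_{\cS})=\cT_Z$.
\end{prop}

\begin{proof}
Let $T\in\Perf(\hhat{\cA}_{\cS})$ and $G\in\Perf_Z(Y)$. Then $G\otimes T$ has finite level. It is pseudo-perfect, because $\bR\Hom(P,G\otimes T)\simeq\bR\Hom(P\otimes G^\vee,T)$ for perfect $P$. By Lemma \ref{lem:ghost} it is perfect. So $T\in\cT_Z$.

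Conversely, let $T\in\cT_Z$. For $G\in\cS$ the complex $\bR\Hom(G,T)=\bR\Gamma(G^\vee\otimes T)$ is perfect over $\mk$. It remains to show that $T$ has finite level.

Let $U\subset Y$ be an affine open subset. Every object of $\Perf_{Z\cap U}(U)$ extends to $\Perf_Z(Y)$ up to a direct summand \cite{TT}, so $T|_U\in\cT_{Z\cap U}$. By the results quoted above, $T|_U$ lies in the thick subcategory generated by $\cH_Z(\cO_U)$. The latter is a finite complex of finite sums of localizations $\cO(U)[f^{-1}]$, each of projective dimension at most one. So $T|_U$ has finite projective dimension. Using the \v Cech resolution for a finite affine cover, we conclude that $T$ is bounded and
\begin{equation}\label{eq:proj_dim}
\Hom(T,D^{\leq-n}(Y))=0\quad\text{for }n\gg0.
\end{equation}

By \cite[Theorem 4.1]{LN}, for any $m$ there is a triangle $K\to\cO_\Delta\to K'$ on $Y\times Y$ with $K$ perfect and $K'\in D^{\leq-m}$. The corresponding integral transforms give a triangle $\Phi_K(T)\to T\to\Phi_{K'}(T)$. Here $\Phi_{K'}(T)\in D^{\leq-m+c}(Y)$, with $c$ independent of $m$. By \eqref{eq:proj_dim}, $T$ is a summand of $\Phi_K(T)$ for large $m$.

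Finally, $\Perf(Y\times Y)$ is generated by external products $G\boxtimes G'$ of perfect complexes \cite[Lemma 3.4.1]{BVdB}, and $\Phi_{G\boxtimes G'}(T)=G'\otimes_{\mk}\bR\Gamma(G\otimes T)$. Hence $\Phi_K(T)$ has finite level, and so does $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:intro_schemes}]
For perfect $P$ we have $\cH_Z(P)\in\cT_Z$, so $\cH_Z(P)$ has finite level by Proposition \ref{prop:T_Z}. Thus Theorem \ref{th:proper} 2) applies, and $\Perf(\hhat{\cA}_{\cS})=\cT_Z\simeq\Perf(\hhat{Y}_Z)$.
\end{proof}

As a consequence we obtain \cite[Conjecture 3.17]{Ef1} in the special case of proper schemes over a field.

\begin{cor}
Let $f:Y'\to Y$ be a morphism of proper $\mk$-schemes which is an isomorphism over $Y-Z$, and let $Z'=f^{-1}(Z)$. Then the pullback functor $\Perf(\hhat{Y}_Z-Z)\to\Perf(\hhat{Y'}_{Z'}-Z')$ is a quasi-equivalence.
\end{cor}

\begin{proof}
The category $\Perf_{Z'}(Y')$ is generated by the objects $P\otimes f^*G$ with $P$ perfect and $G\in\Perf_Z(Y)$. So $f^*$ takes $\cT_Z$ to $\cT_{Z'}$, and there it corresponds to the pullback of formal perfect complexes. By Lemma \ref{lem:basic} 2), the functor $\Psi$ is the restriction of the composition $\FL(\cA)\simeq\cL(\cA)\to\cP(\cA)\xto{q^*}\cP(\cB)$. This composition is compatible with extension of scalars in $\cA$. Hence $f^*$ intertwines the quasi-equivalences of Theorem \ref{th:intro_schemes} for $Y$ and $Y'$.
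\end{proof}

\section{Algebraizability of perfect almost modules}\label{sec:alg}

In this section we prove Theorem \ref{th:intro_alg}. We assume that $H^\bullet(A)$ is bounded below, and treat the other case at the end. We replace $A$ by a cofibrant model. The letter $C$ denotes constants which may change from line to line, but do not depend on the running indices $j,b,m,n$.

The difficulty is that a contracting homotopy for a resolution of the diagonal involves infinitely many elements of $A$. It therefore cannot be applied to an almost module. We replace it by a family of partial homotopies which together involve only finitely many elements of $A$, and then apply them one after another.

\subsection{A filtration on the diagonal bimodule}

Put $A_j=\tau^{\leq j}A$. This is an exhaustive increasing filtration by subcomplexes, with the following properties.

\begin{itemize}
\item $H^\bullet(A_j)$ is finite-dimensional and lies in degrees $\leq j$, while $H^\bullet(A/A_j)$ lies in degrees $>j$.
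\item For $j'\leq j$, the graded space $A_j/A_{j'}$ lies in degrees $[j',j]$.
\item For each $a\in A$ there is a $C$ such that $aA_j\subset A_{j+C}$ for all $j$.
\end{itemize}

By smoothness and (T1), the bimodule $A\oplus A[1]$ is quasi-isomorphic to a twisted complex
\[
P=\Big(\bigoplus_{i=1}^r(A\otimes A)[s_i],\ \delta\Big)
\]
with strictly triangular $\delta$. The entries of $\delta$ are finite sums of operators $a_1\otimes a_2\mapsto\pm a_1a'\otimes a''a_2$. By triangularity, we can choose integers $c_i$ such that all the elements $a''$ in the $(l,i)$ entry satisfy $a''A_{j+c_i}\subset A_{j+c_l}$. Then
\[
P_j:=\bigoplus_{i=1}^r(A\otimes A_{j+c_i})[s_i]
\]
is a DG submodule of the left $A$-module $P$.

\begin{lemma}\label{lem:homotopies}
There are integers $c>0$ and $j_0$, and a finite set $\Sigma\subset A$ of homogeneous elements, with the following property. For every $b>j_0+c$, the natural morphism
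\[
\theta_b:P_b/P_{b-c-1}\to P_{b+c}/P_{b-1}
\]
has a null-homotopy $h_b$ with matrix entries of the form $\sum_{a\in\Sigma}a\otimes f_a$. Here $a$ acts on the first factor by right multiplication, and $f_a$ is a linear map between the second factors.
\end{lemma}

\begin{proof}
We work in the derived category of left modules. The module $P/P_j$ is a finite extension of shifts of the modules $A\otimes(A/A_{j+c_i})$, so its cohomology lies in degrees $\geq j-C$. The modules $P_j$ and $P_j/P_{j'}$ are finite extensions of modules $A\otimes W$ with $H^\bullet(W)$ in degrees $\leq j+C$. Hence there is a $c>0$ such that
\begin{equation}\label{eq:vanishing}
\Hom(P_j[1],P/P_{j+c})=\Hom((P_j/P_{j'})[1],P/P_{j+c})=0\quad\text{for all }j'\leq j.
\end{equation}

Since $P\simeq A\oplus A[1]$, there is a $j_0$ such that $P\to P/P_j$ is zero for $j\geq j_0$. For such $j$, the projection $P/P_j\to P/P_{j+c}$ factors through $P_j[1]$, so it is zero by \eqref{eq:vanishing}. Taking $j=b-c-1$, we see that the composition of $\theta_b$ with $P_{b+c}/P_{b-1}\to P/P_{b-1}$ is zero. Thus $\theta_b$ factors through $(P/P_{b+c})[-1]$, and \eqref{eq:vanishing} gives $\theta_b=0$.

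To choose the homotopies uniformly, consider $\theta=\bigoplus_{b>j_0+c}\theta_b[b]$. Its source and target are twisted complexes with $r$ terms of the form $A\otimes W$, where the complexes $W$ are bounded. The twisting differentials and $\theta$ have entries in the spaces $A\otimes\Hom_{\mk}(W,W')$. For bounded $W$ and $W'$, the map
\[
A\otimes\Hom_{\mk}(W,W')\to\Hom_{\mk}(W,A\otimes W')
\]
is a quasi-isomorphism, because each $H^n(A)$ is finite-dimensional. Since $\theta$ is zero in the derived category, it has a null-homotopy with entries in the spaces $A\otimes\Hom_{\mk}(W,W')$. These entries involve finitely many elements of $A$. The component from the $b$-th summand to the $b$-th summand gives $h_b$.
\end{proof}

\subsection{Lifting an almost module}

Fix $M\in\Perf_{top}(\hhat{A}_\infty)$. Since $A$ is cofibrant, $M$ is given by a graded vector space $V$ with zero differential and a homomorphism of DG algebras $A^{op}\to\End_{\mk}(V)/V^*\otimes V$, see \cite[Section 2]{Ef1}. Lift it to a degree-preserving linear map $\rho:A\to\End_{\mk}(V)$. For homogeneous $a,a'$, the operators
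\begin{equation}\label{eq:errors}
\rho(1)-\id,\qquad\rho(da),\qquad\rho(aa')-(-1)^{|a||a'|}\rho(a')\rho(a)
\end{equation}
have finite rank. In particular, each of them vanishes on $V^n$ for $|n|\gg0$.

In $P$, substitute $V$ for the first factor $A$, and $\rho(a')$ for right multiplication by $a'$. We get a triangular matrix $\tilde\delta$ with entries in $A\otimes\End_{\mk}(V)$. It satisfies the Maurer--Cartan equation modulo operators of finite rank, and it defines the object $M\otimes_AP\cong M\oplus M[1]$ of $\cP(A)$.

Going through the indices in the direction opposite to $\tilde\delta$, choose graded subspaces $V_i\subset V$ of finite codimension with two properties. First, the finitely many error operators in the Maurer--Cartan equation vanish on $V_i$. Second, the operators occurring in the $(l,i)$ entry of $\tilde\delta$ map $V_i$ to $V_l$. We obtain a genuine twisted complex
\[
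N=\Big(\bigoplus_{i=1}^r(A\boxtimes V_i)[s_i],\ \tilde\delta\Big)\in\cL(A),\qquad\pi^*N\cong M\oplus M[1].
\]
Since $F_A(M)=0$, the module $|N|=\bigoplus_i(V_i\otimes A)[s_i]$ is perfect. We denote its differential by $D$.

We will use two filtrations. The first one is by the subcomplexes
\[
N_j:=\bigoplus_i(V_i\otimes A_{j+c_i})[s_i]\subset|N|.
\]
For the second one, use triangularity again to choose integers $t_i$ such that the subspaces $V_i^{\geq n+t_i}$ define a twisted subcomplex $N^{\geq n}\subset N$ for all $n$. Put $N^{\geq n}_j=N_j\cap|N^{\geq n}|$.

As $H^\bullet(A_j)$ is finite-dimensional, we have quasi-isomorphisms
\begin{equation}\label{eq:evaluation}
\Hom(A\boxtimes W,N)\simeq\colim_j\Hom_{\mk}(W,N_j),
\end{equation}
natural in $W\in\sV$. The same holds for $N^{\geq n}$, compatibly with the inclusions.

\begin{lemma}\label{lem:descent}
Let $j\geq j_0$. There are constants $n_0$ and $C$, independent of $j$, with the following properties.

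1) For $m\leq j_0-n_0$, the map $H^m(|N|/N_j)\to H^m(|N|/N_{j+c})$ is zero.

2) For $n\gg0$ (independently of $j$), the map
\[
H^\bullet\big(|N^{\geq n}|/N^{\geq n}_j\big)\to H^\bullet\big(|N^{\geq n-C}|/N^{\geq n-C}_{j+c}\big)
\]
is zero.
\end{lemma}

\begin{proof}
An element of degree $m$ in $N_b/N_{b-c-1}$ is a sum of tensors $v\otimes a$ with $|\deg v-(m-b)|\leq C$. Apply $\rho$ to the homotopy $h_b$ of Lemma \ref{lem:homotopies}. The homotopy identity then holds up to errors of the form \eqref{eq:errors}. Here $a$ and $a'$ run through a finite set which does not depend on $b$, namely $\Sigma$ together with the elements occurring in $\delta$. Also, each $V_i$ coincides with $V$ outside finitely many degrees. So there is an $n_0$ such that the identity holds exactly in degree $m$ whenever $|m-b|\geq n_0$. This gives the following statement.

\smallskip
$(*)$ Let $b>j_0+c$ and $|m-b|\geq n_0$. Let $z\in N_b$ have degree $m$, with $Dz\in N_{b-c-1}$. Then $z-Dy\in N_{b-1}$ for some $y\in|N|$ which is a sum of tensors $v\otimes a$ with $|\deg v-(m-b)|\leq C$.
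\smallskip

Now let $z\in N_{b_0}$ have degree $m$, with $Dz\in N_j$. Suppose that $(*)$ can be applied successively for $b=b_0,b_0-1,\dots,j+c+1$. Then we get $z-Dy\in N_{j+c}$, where $y$ is the sum of the elements obtained at each step.

In case 1) we have $m-b\leq-n_0$ for all these $b$, so $(*)$ applies. In case 2) we have $z\in|N^{\geq n}|$, so we can take $b_0=m-n+C$. Then $m-b\geq n-C$ at every step, and $(*)$ applies for $n\gg0$. Moreover, all the vectors $v$ occurring in $y$ have degree at least $n-C$. So $y\in|N^{\geq n-C}|$ after enlarging $C$.
\end{proof}

\subsection{Proof of Theorem \ref{th:intro_alg}}

We first show that $V^{<n}$ is finite-dimensional for every $n$.

Apply $\pi^*$ to \eqref{eq:evaluation}. We find that the $\sQ$-module represented by $V\oplus V[1]$ is the colimit of the modules represented by the $N_j$. Hence, for all $j\gg0$, the identity of $V$ factors in $H^0(\sQ)$ as
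\begin{equation}\label{eq:retract}
V\to N_j\to N_{j+c}\to V.
\end{equation}
Since $|N|$ is perfect, we have $H^m(|N|)=0$ for $m\ll0$. For such $m$, every class in $H^m(N_j)$ comes from $H^{m-1}(|N|/N_j)$. By Lemma \ref{lem:descent} 1), the map $H^m(N_j)\to H^m(N_{j+c})$ is then zero for $m\ll0$. So \eqref{eq:retract} shows that $V^m=0$ for $m\ll0$.

It follows that the cohomology of $|N|/N_j$ lies in degrees $\geq j-C$. Thus, for fixed $m$ and large $j$, the space $H^m(N_j)\cong H^m(|N|)$ is finite-dimensional. By \eqref{eq:retract}, so is $V^m$. This proves our claim. In particular,
\begin{equation}\label{eq:quotient_perfect}
N/N^{\geq n}\in\Perf(A)\subset\cL(A)\quad\text{for all }n.
\end{equation}

Next we show that $\kappa(N^{\geq n})\to\kappa(N)$ is zero for $n\gg0$. By \eqref{eq:kappa} and \eqref{eq:evaluation},
\[
\Hom(A\boxtimes W,\kappa(N^{\geq n}))\simeq\colim_j\Hom_{\mk}\big(W,|N^{\geq n}|/N^{\geq n}_j\big).
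\]
Over a field, a map of complexes which is zero on cohomology is null-homotopic. So Lemma \ref{lem:descent} 2) says that, for $n\gg0$, the morphism $\kappa(N^{\geq n})\to\kappa(N^{\geq n-C})$ is a ghost for the class $\cG=\{A\boxtimes W\}_{W\in\sV}$.

The object $N^{\geq n}$ is an iterated extension of $r$ objects of $\cG$. For any module $L$, the same is true of $RL\otimes_AP\cong RL\oplus RL[1]$. Hence $\kappa(N^{\geq n})$ is a summand of an iterated extension of $2r$ objects of $\cG$. By (T4), the morphism $\kappa(N^{\geq n})\to\kappa(N^{\geq n-2rC})$ is zero for $n\gg0$, as required.

Consequently, $\kappa(N)$ is a summand of $\kappa(N/N^{\geq n})$. By \eqref{eq:quotient_perfect} and \eqref{eq:kappa}, we have $\pi^*\kappa(N/N^{\geq n})\cong|N/N^{\geq n}|^a$, and this object is algebraizable. So $\pi^*\kappa(N)$ is algebraizable. In the triangle
\[
M\oplus M[1]\to|N|^a\to\pi^*\kappa(N)
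\]
the middle term is algebraizable too, since $|N|$ is perfect. Hence $M$ is algebraizable.

Suppose now that $H^\bullet(A)$ is bounded above. Put $A_j=E^{-j}\oplus A^{>-j}$, where $E^{-j}\subset A^{-j}$ is a complement to the coboundaries. This filtration has the three properties listed before Lemma \ref{lem:homotopies}, with all degrees replaced by their negatives. The proof used only these properties, and the fact that each operator involved changes degrees by a bounded amount. So it applies after reversing all degrees in the estimates. \qed

\section{Compactifications which are not proper}\label{sec:smooth}

In this section the category $\cA$ in \eqref{eq:ses} is smooth. It has a classical generator, so it is Morita equivalent to a smooth DG algebra $A$. We call a module or an almost module \emph{bounded below} if all its values have bounded below cohomology. We mark the corresponding subcategories by a superscript $+$. Put
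\[
\cT:=\{L\in\Mod_{\cA}\mid\iota_*L\in\PsPerf(\cS),\ q^*L\in\Perf(\cB)\}.
\]
Since $\PsPerf(\cA)\subset\Perf(\cA)$, we have $\PsPerf(\cA)\subset\cT^+$. Consider the following conditions.

\begin{itemize}
\item[(a)] The spaces $H^n(A)$ are finite-dimensional, and vanish for $n\ll0$.
\item[(b)] The functor $\Perf(\cA)/\PsPerf(\cA)\to\cF(\cA)$ is fully faithful.
\item[(c)] If $T$ is a torsion module and $\iota_*T$ is bounded below, then $T$ is bounded below.
\end{itemize}

\begin{theo}\label{th:smooth}
Suppose that (a) and (b) hold. Then $\Psi$ induces a quasi-equivalence
\[
\big(\cT^+/\PsPerf(\cA)\big)^{\Kar}\simeq\Perf_{top}(\hhat{\cB}_\infty)^+.
\]
If (c) holds as well, then $\Psi$ induces a quasi-equivalence
\begin{equation}\label{eq:smooth}
\big(\cT/\PsPerf(\cA)\big)^{\Kar}\simeq\Perf_{top}(\hhat{\cB}_\infty).
\end{equation}
The same is true with ``above'' in place of ``below'' throughout.
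\end{theo}

If $\cA$ is also proper, then (T2) and (T3) identify the left side of \eqref{eq:smooth} with the right side of \eqref{eq:efimov}. Condition (b) is necessary for \eqref{eq:smooth} when $\cS=0$.

The main step of the proof is a rectification result for almost modules.

\begin{prop}\label{prop:rectification}
Under (a) and (b), the functor $L\mapsto L^a$ induces a quasi-equivalence
\[
\big(\Mod_{\cA}^+/\PsPerf(\cA)\big)^{\Kar}\simeq\cF(\cA)^+.
\]
\end{prop}

\begin{proof}
For $A$-modules $L,L'$, consider the Hochschild cochain complex $\Phi(L,L')=C^\bullet(A,L'\otimes L^*)$. By smoothness, $C^\bullet(A,-)$ commutes with direct sums. As in \cite[Proposition 4.6]{Ef1}, there is an exact triangle
\[
\Phi(L,L')\to\Hom_A(L,L')\to\Hom_{\cF(A)}(L^a,L'^a).
\]
Apply it to the cones of all morphisms $p\to L'$ with $p$ pseudo-perfect, and pass to the filtered homotopy colimit. The middle term becomes the complex of morphisms in $\Mod_A/\PsPerf(A)$, and the last term does not change. The first term becomes
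\[
\Delta(L,L'):=\Phi(L,L'/\Gamma L'),
\]
where $\Gamma$ is the colocalization onto the localizing subcategory generated by $\PsPerf(A)$. Pseudo-perfect modules are compact, so $\Gamma$ and $\Delta(L,-)$ commute with direct sums.

Condition (b) says that $\Delta(A,A)=0$. Hence $\Delta(A,L')=0$ for all $L'$. If $W$ is a bounded below complex, then (a) gives $(W\otimes A)^*\simeq W^*\otimes A^*$. So
\[
\Delta(W\otimes A,L')\simeq W^*\otimes\Delta(A,L')=0.
\]
By smoothness, any bounded below module $L$ lies in the thick subcategory generated by $L\otimes_{\mk}A$. So $\Delta(L,-)=0$, which proves full faithfulness.

Now take any $M\in\cF(A)\subset\cP(A)$. By (T1) and \eqref{eq:P_as_quotient}, we have $M\oplus M[1]\cong\pi^*N$ for some $N\in\cL(A)$. Put $L=|N|$ and $K=\pi^*\kappa(N)$. Then \eqref{eq:kappa} gives a triangle
\begin{equation}\label{eq:decomposition}
M\oplus M[1]\to L^a\to K.
\end{equation}
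It shows that $K\in\cF(A)$. By Lemma \ref{lem:basic} 1) we have $|\kappa(N)|=0$, so $K\in\Perf_{top}(\hhat{A}_\infty)$. By Theorem \ref{th:intro_alg}, $K$ lies in the thick subcategory generated by $A^a$. In particular, $K$ is bounded below. If $M$ is bounded below, then so is $L$, and $M$ lies in the thick subcategory generated by the image of $\Mod_A^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:smooth}]
Since $\cF(\cA)\subset\cP(\cA)$, Lemma \ref{lem:U} identifies $\Perf_{top}(\hhat{\cB}_\infty)$ with $\cU$. By Lemma \ref{lem:basic} 1), we have $L^a\in\cU$ if and only if $L\in\cT$. By Proposition \ref{prop:rectification} and (T1), for $M\in\cU^+$ the object $M\oplus M[1]$ has the form $L^a$ with $L$ bounded below. This gives the first assertion.

Assume (c), take $M\in\cU$, and consider the triangle \eqref{eq:decomposition}. The module $q^*L$ represents $F_{\cB}(q^*(M\oplus M[1]))=0$, so it is perfect. Since $\iota_*M=0$ and $K$ is bounded below, $\iota_*L$ is bounded below. By (T2), there is a triangle $P\to L\oplus L[1]\to T$ with $P$ perfect and $T$ torsion. Then $\iota_*T$ is bounded below, so $T$ is bounded below by (c). Hence so are $L$ and $M$. Thus $\cU=\cU^+$ and $\cT=\cT^+$, and \eqref{eq:smooth} follows.

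The bounded above case is proved in the same way, using the other case of Theorem \ref{th:intro_alg}.
\end{proof}

\begin{remark}\label{rem:criterion}
Condition (b) holds if the left module $A^*$ is a homotopy colimit of modules $p^*$ with $p\in\PsPerf(A)$. Indeed, $\Phi(p,A/\Gamma A)\simeq\Hom_A(p,A/\Gamma A)=0$, hence $\Delta(A,A)=0$.

For example, let $A$ be smooth, with $H^{>0}(A)=0$ and all $H^n(A)$ finite-dimensional. Then $A^*=\colim_n(\tau^{\geq-n}A)^*$. Taking $\cS=0$, we get
\[
\Perf_{top}(\hhat{A}_\infty)\simeq\big(\Perf(A)/\PsPerf(A)\big)^{\Kar}.
\]
For Calabi--Yau $A$, this is the Karoubi envelope of Amiot's generalized cluster category \cite{Am}.
\end{remark}

\begin{example}
Formula \eqref{eq:smooth} can fail without (c). Let $A'$ be the path algebra of the Kronecker quiver with arrows in degrees $0$ and $-2$, and let $A=A'\otimes\mk[t]$ with $\deg t=2$. The quotient by the cone of the first arrow is Morita equivalent to $B=\mk[s,t]$, where $\deg s=-2$. Condition (a) is clear, and (b) follows from Remark \ref{rem:criterion} with $p=A/t^n$.

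Here $\Gamma$ is the functor of $t$-power torsion. For $L=q_*B\in\cT$ we get
\[
\Delta(L,L)\simeq C^\bullet(B,B[t^{-1}]\otimes B^*),
\]
which is a shift of $B^*[t^{-1}]$. This is nonzero, since a functional equal to $1$ on all $(st)^n$ is not killed by a power of $t$. So $\Psi$ is not fully faithful on $\cT/\PsPerf(\cA)$.
\end{example}

\section{Example: coherent sheaves on an arbitrary scheme}\label{sec:coh}

Let $\mk$ be perfect, let $Y$ be a proper scheme, and let $X=Y-Z$ be an open subscheme. We consider the short exact sequence formed by
\[
\cS=\mD^b_{coh,Z}(Y),\qquad\cA=\mD^b_{coh}(Y),\qquad\cB=\mD^b_{coh}(X).
\]
Write $\mathbb D$ for Grothendieck duality, and call a complex $G$ \emph{$!$-perfect} if $\mathbb DG$ is perfect. We use the following results, which hold for any proper scheme $Y$ over $\mk$.

\begin{itemize}
\item The category $\mD^b_{coh}(Y)$ is smooth \cite[Theorem 6.3]{Lu}.
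\item Its pseudo-perfect modules are the $!$-perfect complexes \cite[Proposition B.1]{Ef1}.
\item It satisfies condition (b) of Section \ref{sec:smooth} \cite[Theorem 10.2]{Ef1}.
\end{itemize}

Condition (a) holds since $Y$ is proper. So Theorem \ref{th:intro_alg} gives \cite[Conjecture 10.4]{Ef1}.

\begin{cor}
For any proper scheme $Y$ over a perfect field,
\[
\Perf_{top}(\hhat{\mD^b_{coh}(Y)}_\infty)=\Perf_{alg}(\hhat{\mD^b_{coh}(Y)}_\infty)\simeq\big(\mD_{sg}(Y)^{op}\big)^{\Kar}.
\]
\end{cor}

The non-proper case requires two lemmas.

\begin{lemma}\label{lem:c}
The sequence above satisfies condition (c).
\end{lemma}

\begin{proof}
Let $T$ be a torsion module with $\iota_*T$ bounded below. Let $i:Z\to Y$ be the inclusion, and $E$ a generator of $\mD^b_{coh}(Z)$. By smoothness, the module $T\circ i_*$ lies in the thick subcategory generated by $E\otimes T(i_*E)$. The value of the latter module on a coherent sheaf $G$ is $\bR\Hom(G,E)\otimes T(i_*E)$, which is bounded below uniformly in $G$. So there is an $m_0$ such that $H^m(T(i_*G))=0$ for all $m<m_0$ and all $G\in\Coh(Z)$. By d\'evissage, $H^m(T(G))=0$ for $m<m_0$ and all coherent sheaves $G$ on $Y$ supported on $Z$.

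Now let $G'$ be any coherent sheaf on $Y$. By (T2), a morphism $G'\to T[m]$ factors through some $s\in\cS$, hence through $\tau^{\leq0}s$. The latter is an iterated extension of objects $G[l]$ with $l\geq0$ and $G$ a sheaf supported on $Z$. So the morphism is zero for $m<m_0$.
\end{proof}

\begin{lemma}\label{lem:formal_coh}
There is a quasi-equivalence $\PsPerf(\cS)\simeq\Perf(\hhat{Y}_Z)$ under which the $!$-perfect complexes supported on $Z$ correspond to $\Perf_Z(Y)$.
\end{lemma}

\begin{proof}
We have $\cS\simeq\mD^b(\Coh_Z(Y))$ by \cite[Section 2]{Or}, and $\Coh_Z(Y)=\bigcup_n\Coh(Z_n)$. So $\cS$ is the colimit of the categories $\mD^b_{coh}(Z_n)$ along the direct images. Using $\mathbb D:\cS^{op}\simeq\cS$, we get
\[
\PsPerf(\cS)\simeq\holim_n\bR\underline{\Hom}\big(\mD^b_{coh}(Z_n),\Perf(\mk)\big).
\]
By duality and the description of pseudo-perfect modules quoted above, $P\mapsto\bR\Gamma(P\otimes-)$ identifies $\Perf(Z_n)$ with the $n$-th term. By the projection formula, the transition functors become pullbacks. So the limit is $\Perf(\hhat{Y}_Z)$.

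For $P\in\Perf_Z(Y)$, the module $\mathbb D(P^\vee)$ corresponds to the functor
\[
s\mapsto\bR\Hom(\mathbb Ds,\mathbb D(P^\vee))\simeq\bR\Gamma(P\otimes s),
\]
hence to the restriction of $P$ to $\hhat{Y}_Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:intro_coh}]
Let $\cC=\PsPerf(\cA)$ be the category of $!$-perfect complexes on $Y$. By Theorem \ref{th:smooth} and Lemma \ref{lem:c}, we have
\[
\Perf_{top}(\hhat{\cB}_\infty)\simeq(\cT/\cC)^{\Kar}.
\]
Let $\cT_0\subset\cT$ be the subcategory of torsion modules, so that $\cT_0\simeq\PsPerf(\cS)$. The intersection $\cT_0\cap\cC$ consists of the $!$-perfect complexes supported on $Z$. By Lemma \ref{lem:formal_coh},
\[
\big(\cT_0/(\cT_0\cap\cC)\big)^{\Kar}\simeq\Perf(\hhat{Y}_Z-Z).
\]

We claim that $\cT_0/(\cT_0\cap\cC)\to\cT/\cC$ is fully faithful. Consider a morphism $p\to T$ with $p\in\cC$ and $T\in\cT_0$. By (T2), it factors through a morphism $p\to s$ with $s\in\cS$. The adjoint morphism $\cO_Y\to\bR\mathcal{H}om(p,s)$ has target supported on $Z$. So, by (T2) for perfect complexes, it factors through some $G\in\Perf_Z(Y)$. Then $p\to s$ factors through $p\otimes G\in\cT_0\cap\cC$. The claim follows from (T3).

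Finally, the functor $q^*:\cT\to\cB$ has kernel $\cT_0$ and a fully faithful right adjoint $q_*$. Hence $\cT/\cT_0\simeq\cB$, and the quotient of $\cT/\cC$ by the image of $\cT_0$ is $\cB/q(\cC)$. By \cite{TT} and duality, $q(\cC)$ generates the category of $!$-perfect complexes on $X$. So $\mathbb D$ identifies this quotient with $\mD_{sg}(X)^{op}$.
\end{proof}

\begin{thebibliography}{BVdB}

\bibitem[Am]{Am}C.~Amiot, ``Cluster categories for algebras of global dimension 2 and quivers with potential'', Ann. Inst. Fourier 59 (2009), 2525--2590.

\bibitem[BVdB]{BVdB}A.~Bondal, M.~Van den Bergh, ``Generators and representability of functors in commutative and noncommutative geometry'', Mosc. Math. J. 3 (2003), 1--36.

\bibitem[Ef1]{Ef1}A.~I.~Efimov, ``Categorical formal punctured neighborhood of infinity, I'', arXiv:1711.00756.

\bibitem[Ef2]{Ef2}A.~I.~Efimov, ``Rigidity of the category of localizing motives'', arXiv:2510.17010.

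\bibitem[GGV]{GGV}S.~Ganatra, Y.~Gao, S.~Venkatesh, ``Rabinowitz Fukaya categories and the categorical formal punctured neighborhood of infinity'', arXiv:2212.14863.

\bibitem[G]{G}Y.~Gao, ``Solid categorical completion and Serre duality'', arXiv:2611.39426.

\bibitem[GG]{GG}Y.~Gao, Z.~Gao, ``Koszul duality for boundary categories'', arXiv:2611.02080.

\bibitem[KS]{KS}T.~Kuwagaki, V.~Shende, ``Adjoints, wrapping, and morphisms at infinity'', arXiv:2309.17062.

\bibitem[LN]{LN}J.~Lipman, A.~Neeman, ``Quasi-perfect scheme-maps and boundedness of the twisted inverse image functor'', Illinois J. Math. 51 (2007), 209--236.

\bibitem[Lu]{Lu}V.~Lunts, ``Categorical resolution of singularities'', J. Algebra 323 (2010), 2977--3003.

\bibitem[Ne1]{Ne1}A.~Neeman, ``The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel'', Ann. Sci. \'Ecole Norm. Sup. (4) 25 (1992), 547--566.

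\bibitem[Ne2]{Ne2}A.~Neeman, ``Strong generators in $D^{perf}(X)$ and $D^b_{coh}(X)$'', Ann. of Math. (2) 193 (2021), 689--732.

\bibitem[Or]{Or}D.~Orlov, ``Formal completions and idempotent completions of triangulated categories of singularities'', Adv. Math. 226 (2011), 206--217.

\bibitem[PW]{PW}E.~Pedersen, C.~Weibel, ``A nonconnective delooping of algebraic $K$-theory'', Lecture Notes in Math. 1126, Springer, 1985, 166--181.

\bibitem[R]{R}R.~Rouquier, ``Dimensions of triangulated categories'', J. K-Theory 1 (2008), 193--256.

\bibitem[Th]{Th}R.~W.~Thomason, ``The classification of triangulated subcategories'', Compositio Math. 105 (1997), 1--27.

\bibitem[TT]{TT}R.~W.~Thomason, T.~Trobaugh, ``Higher algebraic $K$-theory of schemes and of derived categories'', The Grothendieck Festschrift III, Progr. Math. 88, Birkh\"auser, 1990, 247--435.

\end{thebibliography}
\end{document}
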